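# Homotopically equivalent simple loops on surfaces in hyperbolic 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Sakuma determined when two simple loops on a 2-bridge sphere are homotopic in the link complement. We solve the corresponding problem, off a closed set of measure zero in the projective lamination space, for every Heegaard surface of a closed hyperbolic 3-manifold and every bridge surface of a hyperbolic link. This follows from a rigidity theorem for maps of surfaces with non-abelian image: the closed geodesic homotopic to the image of a generic simple loop determines the surface, the loop, and the homotopy class of the map.

## 1. Introduction

Let $M$ be a closed orientable 3-manifold with a Heegaard surface $S$, or a link complement with a bridge surface $S$. We study when two simple loops on $S$ are homotopic in $M$. Lee and Sakuma posed this problem for bridge spheres [LS1, Question 1.1(2)], alongside Minsky's question on null-homotopic loops [Go, Question 5.4], and solved it for 2-bridge spheres in the series [LS2]. For a hyperbolic 2-bridge link, they found that the homotopy classes of the loops that are not null-homotopic are the orbits of a certain reflection group, except for two pairs of orbits for the Whitehead link. They also listed the few loops that are peripheral or proper powers. Their method, small cancellation theory for a one-relator presentation, is special to 2-bridge links.

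Ohshika and Sakuma [OS] asked how much of this picture holds in general. For a Heegaard splitting with bounded combinatorics and sufficiently large Hempel distance, they found a non-empty open subset of $\mathcal{PML}(S)$ in which no two simple loops are homotopic. Koda and Sakuma pointed out that the natural symmetry group of the problem is the group $\Gamma(M,S)$ of mapping classes that preserve the homotopy class of the inclusion $S\to M$. They asked how far the homotopy classes of simple loops are from being the orbits of this group [KS, Question 0.2(2)].

We show that, whenever $M$ is hyperbolic, the two coincide on an open subset of $\mathcal{PML}(S)$ of full measure. There is no hypothesis on the distance or the geometry, and the splitting may even be stabilized. In fact the two loops need not be assumed to lie on the same surface, and the surfaces need not be embedded. A generic simple loop remembers the whole surface on which it was drawn.

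In Section 2, we state the results (Main Theorem 2.2 and Theorems 2.4 and 2.5). In Section 3, we prove technical lemmas under three standing hypotheses. Section 4 contains the proof of Main Theorem 2.2, and Section 5 those of Theorems 2.4 and 2.5.

## 2. Main results

A *surface* $S$ is connected and orientable, of genus $g$ with $n$ punctures, where
$$d:=6g-6+2n>0,\qquad (g,n)\neq(1,1).$$
We give it a complete hyperbolic metric of finite area. A *simple loop* is an unoriented, essential, non-peripheral simple closed curve, identified with its geodesic representative and with a point of $\mathcal{PML}(S)$. Laminations are compact and non-empty. The space $\mathcal{PML}(S)$ carries the Thurston (Lebesgue) measure class. Homeomorphisms may reverse orientation.

Let $M=\mathbb H^3/G$ be a complete orientable hyperbolic 3-manifold, possibly of infinite volume. A map $f:S\to M$ is *admissible* if $f_*\pi_1(S)$ is non-abelian and the loop around each puncture is sent to a parabolic element. We do not assume that $f_*$ is injective. An *equivalence* from $f:S\to M$ to $f':S'\to M$ is a homeomorphism $\phi:S\to S'$ with $f'\circ\phi\simeq f$.

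**Question 2.1.** Let $f:S\to M$ and $f':S'\to M$ be admissible, and let $c\subset S$ and $c'\subset S'$ be simple loops. When are $f(c)$ and $f'(c')$ homotopic in $M$?

**Main Theorem 2.2.** *One can assign to every homotopy class of admissible maps $f:S\to M$, for all surfaces $S$, an open set $\Omega(f)\subset\mathcal{PML}(S)$ of full measure, so that $\Omega(f\circ\phi)=\phi^{-1}\Omega(f)$ for every homeomorphism $\phi$ and the following hold.*

1. *If $c\in\Omega(f)$ is a simple loop, then $f_*(c)$ is loxodromic and is not a proper power in $\pi_1(M)$.*
2. *If $c\in\Omega(f)$ and $c'\in\Omega(f')$ are simple loops, then $f(c)$ and $f'(c')$ are homotopic in $M$ if and only if some equivalence from $f$ to $f'$ takes $c$ to $c'$.*

**Remark 2.3.** (1) The theorem does not list the loops outside $\Omega(f)$. Some loops that are not null-homotopic must be discarded. For example, the 2-bridge sphere of the figure-eight knot carries proper powers [LS2].

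(2) The image must be non-abelian. Otherwise every separating loop on a closed surface is null-homotopic, and these loops are dense in $\mathcal{PML}(S)$.

(3) In general both loops have to be restricted. For a stabilized splitting, a handlebody has fundamental group $F*\langle t\rangle$, where $t$ dies in $M$ and $F$ maps onto $\pi_1(M)$. Every $tw$ with $w\in F$ belongs to a basis, so it is represented by a simple loop meeting a meridian once. Thus every conjugacy class of $\pi_1(M)$ is represented by such a loop. But if $c$ is close enough to a uniquely ergodic filling lamination in $\Omega(f)$, then every loop meeting $c$ once lies in $\Omega(f)$ and is not null-homotopic.

The main theorem has the following consequences.

**Theorem 2.4.** *Let $S$ be a Heegaard surface of a closed orientable hyperbolic 3-manifold $M$, or a bridge surface of a link with hyperbolic complement $M$. There is a $\Gamma(M,S)$-invariant open set $\Omega\subset\mathcal{PML}(S)$ of full measure with the following properties.*

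1. *No simple loop in $\Omega$ is null-homotopic, peripheral, or a proper power in $M$.*
2. *Two simple loops in $\Omega$ are homotopic in $M$ if and only if they lie in the same $\Gamma(M,S)$-orbit.*
3. *The group $\Gamma(M,S)$ acts properly discontinuously on $\Omega$.*
4. *Among the simple loops of length at most $L$ on $S$, the proportion lying in $\Omega$ tends to $1$ as $L\to\infty$.*

**Theorem 2.5.** *Let $f:S\to S'$ be a map between closed surfaces that has non-abelian image in $\pi_1$ and is not homotopic to a homeomorphism. Then the set of simple loops $c$ for which $f(c)$ is homotopic to a simple loop has closure of measure zero in $\mathcal{PML}(S)$.*

The heart of the proof is in Subsections 3.2 and 3.3. We show that the geodesic realization of a generic lamination embeds in the unit tangent bundle of $M$, and we rebuild the surface from this embedded set. The model is Thurston's injectivity theorem for pleated surfaces [Th, Section 5]. His theorem assumes incompressibility, which we replace by a count of rationally independent weights.

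As a preliminary, Subsection 3.1 shows that almost every lamination has a geodesic realization. For a handlebody this contains Kerckhoff's theorem that the closure of the set of meridians has measure zero [Ke] (see also [Ga]), and we follow his scheme of finding definite gaps at all scales. The use of high twists goes back to Gallo, Kapovich and Marden [GKM]. Lemma 3.2 is a variant of a flip argument of Allegretti and Bridgeland [AB]. Related questions for the once-punctured torus are studied in [GM].

## 3. Technical lemmas

We use the following facts about torsion-free Kleinian groups without comment. Elementary subgroups are abelian. Two non-trivial elements commute if and only if they share a fixed point at infinity, and then they have the same fixed points. An element preserving the axis of a loxodromic element commutes with it. For standard facts on laminations see [CB].

Let $f$ be a smooth admissible map, with lift $F:\mathbb H^2\to\mathbb H^3$. A family of geodesics lying in a compact subset of $S$ is *realized* by $f$ if there is a constant $K$ such that
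$$\operatorname{dist}(F\ell(s),F\ell(t))\ge |s-t|/K-K$$
for every unit speed lift $\ell$ of a member of the family. This depends only on the homotopy class of $f$.

Let $\mathcal O(f)$ be the union of the open sets $U\subset\mathcal{PML}(S)$ such that the family of simple loops in $U$ is realized. Homeomorphisms of $S$ are isotopic to maps that lift to quasi-isometries, so $\mathcal O(f\circ\phi)=\phi^{-1}\mathcal O(f)$.

### 3.1. Hypothesis A

In this subsection we prove that $\mathcal O(f)$ has full measure.

**Hypothesis A.** Let $f_k:S\to M$ be a sequence of admissible maps, inducing homomorphisms $\rho_k$ on $\pi=\pi_1(S)$. Fix standard generators of $\pi$, represented by simple closed curves meeting only at the base point. Put
$$s_k=\max\Big\{1,\ \inf_{x\in\mathbb H^3}\max_y \operatorname{dist}(x,\rho_k(y)x)\Big\},$$
where $y$ runs over the generators.

**Lemma 3.1.** *Under Hypothesis A, there are a simple loop $c$ and $\kappa>0$ such that $\rho_k(c)$ has translation length at least $\kappa s_k$ for infinitely many $k$.*

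*Proof.* **Case 1.** *The sequence $s_k$ is unbounded.*

After rescaling by $1/s_k$, a subsequence converges to an action on an $\mathbb R$-tree with no global fixed point, and the rescaled translation lengths converge [Be, Pa]. Either some generator is hyperbolic on the tree, or two generators $y,y'$ have disjoint fixed sets. In the latter case both $yy'$ and $yy'^{-1}$ are hyperbolic, and one of them is represented by a simple closed curve.

**Case 2.** *The sequence $s_k$ is bounded.*

After conjugation, a subsequence converges to a representation $\rho$. By [JK], $\rho$ is discrete and non-elementary, and $\rho(h)=1$ implies $\rho_k(h)=1$ for large $k$. Hence $\rho(\pi)$ is torsion-free and the punctures go to parabolic elements. It suffices to find a simple loop with loxodromic image under $\rho$. Suppose there is none, so that all simple closed curves have trace $\pm2$.

If $g\ge1$, the non-separating simple loops generate $\pi$. So one of them, $a$, has parabolic image, say $z\mapsto z+1$. If $b$ is a simple loop meeting $a$ once, then every $a^jb$ is simple. The traces of these elements are bounded only if $\rho(b)$ fixes $\infty$. Such loops $b$ together with $a$ generate $\pi$, so $\rho$ is elementary, a contradiction.

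If $g=0$, write $\pi=\langle x_1,\dots,x_n\mid x_1\cdots x_n\rangle$, with indices modulo $n\ge4$. Suppose that $\rho(x_i)$ and $\rho(x_{i+1})$ do not commute. Then $a=x_ix_{i+1}$ has parabolic image, say $z\mapsto z+1$, and neither $\rho(x_i)$ nor $\rho(x_{i+1})$ fixes $\infty$. For $j\ne i,i+1$, the curves $x_{i+1}a^lx_ja^{-l}$ are simple. Their traces are quadratic in $l$ unless $\rho(x_j)$ fixes $\infty$. So these $\rho(x_j)$ commute with one another, and with neither $\rho(x_i)$ nor $\rho(x_{i+1})$.

Some such $i$ exists, say $i=1$. Then $\rho(x_2)$ and $\rho(x_3)$ do not commute, and neither do $\rho(x_1)$ and $\rho(x_4)$. The argument for $i=2$ gives a contradiction. ∎

Fix this loop $c$ and pass to the corresponding subsequence. Each lift of $c$ to $\mathbb H^2$ determines, for each $k$, the axis of a conjugate of $\rho_k(c)$. After a diagonal argument, each equality between two such axes, and each equation $\rho_k(h)=1$, either holds for all large $k$ or fails for all large $k$. Two lifts have the same *color* if their axes eventually agree. An element $h$ is *visible* if eventually $\rho_k(h)\ne1$. The group $\pi$ permutes the colors, and we have:

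**(a)** A visible element fixes at most one color. If $h^2$ fixes a color, then so does $h$. A loop around a puncture fixes no color.

Let $\Sigma$ be a component of $S$ cut along $c$. We regard its boundary circles as *vertices*, so the vertices of its universal cover are lifts of $c$.

**(b)** The color of a vertex of the universal cover is moved by some element of $\pi_1(\Sigma)$.

Indeed, otherwise $\rho_k(\pi_1\Sigma)$ is an abelian group preserving the axis of $\rho_k(c)$ for large $k$. If $c$ separates, then $\Sigma$ has no puncture, so $c$ is a product of commutators in $\pi_1(\Sigma)$ and $\rho_k(c)=1$. If $c$ does not separate, the stable letter conjugates $c$ into $\pi_1(\Sigma)$, so it also preserves the axis and $\rho_k(\pi)$ is abelian. Both are impossible.

A *triangulation* of $\Sigma$ is a maximal system of disjoint, non-parallel, essential arcs joining vertices. Its faces are triangles and once-punctured monogons. An arc is *good* if the two ends of a lift have different colors, and *bad* otherwise.

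**Lemma 3.2.** *Under Hypothesis A, let $T_0$ be a possibly empty system of disjoint good arcs in $\Sigma$. Suppose that every lifted component of $\Sigma-T_0$ has vertices of at least three colors. Then $T_0$ extends to a triangulation by good arcs.*

*Proof.* Choose a triangulation containing $T_0$ with the fewest bad arcs. Suppose that a lifted component $R$ contains a bad arc. The side of a monogon is good by (a), and a triangle has zero, one or three bad sides. Since $R$ has more than one color, it contains a triangle with exactly one bad side.

Let $ABC$ be any such triangle, with bad side $AB$, and let $ABD$ be the triangle on the other side. These project to different faces of $\Sigma$, since $ABC$ has only one bad side. So $AB$ can be flipped, and by minimality $C$ and $D$ have the same color. Call the quadrilateral $ACBD$ *alternating*. It has two colors and four good sides.

Adjacent alternating quadrilaterals have the same two colors, whereas $R$ has at least three. Hence some alternating quadrilateral $ACBD$ is adjacent, across an arc not in $T_0$, to a face lying in no alternating quadrilateral. Say this arc is $AC$. The face is a three-colored triangle or a monogon, so it projects to a third face of $\Sigma$.

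If it is a triangle $ACE$, replace $AB$ and $AC$ by $EB$ and $ED$. Both new arcs are good.

If it is a monogon, then $C=pA$ for a loop $p$ around the puncture. The three faces form a once-punctured triangle, whose lifted boundary is $\dots,A,D,B,pA,pD,pB,\dots$. Replace $AB$ and $AC$ by the arcs joining $pD$ to $D$ and to $B$. The first is good by (a). So is the second, because $B$ and $pD$ have the colors of $A$ and $p^2A$.

In both cases the number of bad arcs drops, a contradiction. ∎

Call an arc *returning* if its two ends lie on the same vertex of $\Sigma$.

**Lemma 3.3.** *Under Hypothesis A, each $\Sigma$ has a triangulation by good arcs. If $c$ does not separate, it can be chosen to contain a returning arc at each of the two vertices.*

*Proof.* By (a), if $A$ and $hA$ have different colors, then $A,hA,h^2A$ have three colors. So (b) and Lemma 3.2 give the first assertion. For the second, it suffices to find disjoint good returning arcs at the two vertices. Indeed, every lifted complementary component then has such a chain $A,hA,h^2A$ on its boundary.

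If $n\ge2$, take arcs encircling two different punctures. Otherwise $g\ge2$. By the first assertion there is a good arc joining the two vertices. Cutting $\Sigma$ along it gives a surface $\Sigma_0$ of positive genus whose boundary has two corners.

A lift of this boundary is a chain of vertices $V_j$, $j\in\mathbb Z$, in which neighbors have different colors. A generator of the stabilizer of $V_j$ takes $V_{j-1}$ to $V_{j+1}$. So by (a), any three consecutive vertices have distinct colors. In particular the boundary of $\Sigma_0$ is visible. Since non-separating simple closed curves generate $\pi_1(\Sigma_0)$, one of them, $\gamma$, is visible.

Join the two corners to the two sides of $\gamma$ by disjoint paths. Running along a path, around $\gamma$ and back gives disjoint returning arcs. They lift to arcs from $V_0$ to $hV_0$ and from $V_1$ to $h'V_1$, with $h$ and $h'$ visible. Rotating a collar of $\partial\Sigma_0$ by $j$ half-turns replaces them by disjoint returning arcs from $V_j$ to $hV_j$ and from $V_{j+1}$ to $h'V_{j+1}$. By (a), each is bad for at most one $j\in\{0,1,2\}$. For some $j$ both are good. ∎

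**Lemma 3.4.** *Under Hypothesis A, some non-empty open subset of $\mathcal{PML}(S)$ is contained in $\mathcal O(f_k)$ for infinitely many $k$.*

*Proof.* We first recall a consequence of the Margulis lemma.

$(*)$ If $a,b\in G$ are loxodromic, with translation length $l$ and distinct axes, then each axis projects to the other with diameter at most $C_0(l+1)$, where $C_0$ is universal.

Otherwise the axes are very close along a segment much longer than $l+1$. Then $[a,b]$ and $a[a,b]a^{-1}$ move its midpoint less than the Margulis constant, and so they commute. It follows that $a$ commutes with $[a,b]$, hence with $bab^{-1}$. So $b$ preserves the axis of $a$, a contradiction.

Give the arcs of Lemma 3.3 positive integer weights so that the two sides of $c$ receive equally many endpoints. This is done by scaling if $c$ separates, and by adjusting the returning arcs otherwise. Gluing gives a multicurve $\mu_0$.

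If simple loops converge projectively to $\mu_0$, then any Hausdorff limit of them is a lamination containing $\mu_0$. By maximality of the triangulations, $c$ cuts this lamination into compact arcs parallel to the chosen ones. So $\mu_0$ has an open neighborhood $U$ in which every simple loop is cut by $c$ into good arcs of bounded length.

Put the base point on $c$. There is then a finite set $\mathcal A\subset\pi$ such that each loop in $U$ is a cyclic word $a_1a_2\cdots$ in $\mathcal A$, with one letter for each arc. For large $k$, no $\rho_k(a)$ with $a\in\mathcal A$ preserves the axis $A$ of $\rho_k(c)$. If $\tau$ is the Dehn twist about $c$, then $\tau^N$ inserts $c^{\pm N}$ between consecutive letters.

Below, $C$ denotes constants independent of $k$, $N$ and the word. Choose a point $x$ moved at most $2s_k$ by the generators. The element $\rho_k(c)$ moves $x$ at most $Cs_k$ and has translation length at least $\kappa$, so $\operatorname{dist}(x,A)\le Cs_k$. Hence we may take $x\in A$, moved at most $Cs_k$ by $c$ and by all letters. Repeat the word periodically and put
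$$w_i=\rho_k(a_1c^{\pm N}a_2\cdots c^{\pm N}a_i),\qquad z_i=w_ix,\qquad A_i=w_iA.$$

The point $z_{i+1}$ is within $Cs_k$ of a point of $A_i$ at distance at least $N\kappa s_k$ from $z_i$. The axis $A_{i-1}\neq A_i$ passes within $Cs_k$ of $z_i$. So by $(*)$, the projection of $z_{i-1}$ to $A_i$ is within $Cs_k$ of $z_i$. Therefore
$$\operatorname{dist}(z_i,z_{i+1})\ge(N\kappa-C)s_k,\qquad (z_{i-1}\mid z_{i+1})_{z_i}\le Cs_k,$$
where the last expression is the Gromov product.

For some $N$ independent of $k$, the standard criterion for broken geodesics [GH, Chapter 5] gives $\operatorname{dist}(z_i,z_j)\ge|i-j|$. Since the arcs have bounded length, $f_k\circ\tau^N$ realizes the loops in $U$. Thus $\tau^NU\subset\mathcal O(f_k)$. ∎

The next lemma uses the following facts [GaM, Ma, Ve].

- The Thurston measure $\mu$ on $\mathcal{ML}(S)$ is invariant under mapping classes and homogeneous of degree $d$.
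- Almost every $\lambda$ is *uniquely ergodic*, by which we mean that $i(\lambda,\nu)=0$ only for multiples $\nu$ of $\lambda$.
- The jointly filling pairs form an open set $\mathcal F\subset\mathcal{ML}(S)^2$ on which the mapping class group acts properly discontinuously.
- The quotient of $\{(\lambda,\eta)\in\mathcal F: i(\lambda,\eta)\le1\}$ has finite $\mu\times\mu$-measure.

The flow $g_t(\lambda,\eta)=(e^t\lambda,e^{-t}\eta)$ preserves both $\mu\times\mu$ and $i(\lambda,\eta)$.

**Lemma 3.5.** *If $E\subset\mathcal{PML}(S)$ has positive measure and $U_1,\dots,U_r$ are non-empty open sets, then $\phi E$ meets every $U_j$ for some mapping class $\phi$.*

*Proof.* Suppose that each $\phi E$ misses some $U_{j(\phi)}$. Choose compact sets $P\subset E$, $B_j\subset U_j$ and $Q$, all of positive measure, such that $P$ and $Q$ consist of uniquely ergodic laminations and $Q$ is disjoint from the other sets. Write $\hat P$ for the set of measured laminations over $P$ with length in $[1,2]$, and similarly for the others. Then $(\hat P\cup\bigcup\hat B_j)\times\hat Q$ is a compact subset of $\mathcal F$.

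Let $\Phi_t$ be the set of $\phi$ for which there is a pair $(\lambda,\eta)\in\hat P\times\hat Q$ with
$$(\lambda',\eta'):=\phi g_t(\lambda,\eta)\in\hat P\times\hat Q.$$
By recurrence, for arbitrarily large $t$ the set of all such pairs has measure bounded below. The pairs belonging to one $\phi$ have measure $O(e^{-dt})$. Hence $\#\Phi_t$ is at least a constant times $e^{dt}$. So the sum of the measures of the sets
$$H_\phi=e^{-t}\phi^{-1}\hat B_{j(\phi)},\qquad\phi\in\Phi_t,$$
is bounded below. None of these sets meets the cone over $E$.

For $\nu=e^{-t}\phi^{-1}\beta\in H_\phi$, we have
$$i(\nu,\eta)=i(\beta,\eta')\asymp1,\qquad i(\nu,\lambda)=e^{-2t}i(\beta,\lambda')=O(e^{-2t}).$$
Since $(\lambda,\eta)$ ranges over a compact subset of $\mathcal F$, these $\nu$ stay bounded. By unique ergodicity, as $t\to\infty$ they accumulate only on a fixed compact subset of the cone over $P$. They avoid that cone, so $\mu(\bigcup H_\phi)\to0$.

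Now fix $\eta_0\in\hat Q$ and put $\zeta=e^{-t}\phi\eta_0$. Then
$$i(\zeta,\lambda')=i(\eta_0,\lambda)\asymp1,\qquad i(\zeta,\eta')=O(e^{-2t}).$$
So, for large $t$, $\zeta$ is close to a fixed compact subset of the cone over $Q$. Hence $\phi g_t(\nu,\eta_0)=(\beta,\zeta)$ lies in a fixed compact subset of $\mathcal F$. By proper discontinuity, each $\nu$ belongs to boundedly many $H_\phi$. This contradicts the two estimates above. ∎

**Proposition 3.6.** *For every admissible $f$, the open set $\mathcal O(f)$ has full measure.*

*Proof.* Suppose that its complement $E$ has positive measure. Let $U_1,U_2,\dots$ be a base of non-empty open sets. By Lemma 3.5, there are $\phi_k$ such that $\phi_kE$ meets $U_1,\dots,U_k$. But $\phi_kE$ is the complement of $\mathcal O(f\circ\phi_k^{-1})$. This contradicts Lemma 3.4. ∎

### 3.2. Hypothesis B

Call a measured lamination $\lambda$ *generic* if it satisfies the following conditions.

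- **(G1)** It is minimal, and its complementary regions are ideal triangles and once-punctured ideal monogons.
- **(G2)** It is uniquely ergodic.
- **(G3)** Its weights on any train track carrying it span a $\mathbb Q$-subspace of $\mathbb R$ of dimension at least $d$.

Conditions (G1) and (G2) hold almost everywhere [Ma, Ve]. So does (G3): there are countably many tracks, and the offending weight vectors lie in countably many linear subspaces of dimension less than $d$.

By (G1), a lamination that does not cross $\lambda$ equals $\lambda$. So simple loops converging projectively to $\lambda$ also converge to it in the Hausdorff topology. By area, $\lambda$ has $n$ monogons and $4g-4+n$ triangles. Thus its complement has exactly $2d$ spikes.

Let $Y\subset T^1S$ be compact and invariant under the geodesic flow and under $v\mapsto-v$, and suppose that its geodesics are realized by $f$. For a lifted geodesic $\ell$ of $Y$, let $\ell^*$ be the geodesic with the same endpoints as $F(\ell)$. It depends continuously on $\ell$.

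Project $F\ell(t)$ to $\ell^*$ and average over $|t|\le T$. For large $T$, the resulting point moves forward along $\ell^*$ with speed bounded below as $\ell'(0)$ flows. Its tangent vector defines a continuous map
$$\Psi:Y\to T^1M,\qquad\Psi(-v)=-\Psi(v),$$
whose lift takes each orbit homeomorphically onto an orbit. We reparametrize the flow on $Y$ so that $\Psi$ commutes with the flows.

**Hypothesis B.** The map $f:S\to M$ is admissible, and $\lambda\in\mathcal O(f)$ is generic. The leaves of $\lambda$ are limits of a realized family of loops, so they are realized. Let $\Psi$ be a map as above on the set $T^1\lambda$ of unit vectors tangent to $\lambda$.

**Lemma 3.7.** *Under Hypothesis B, $\Psi$ is a finite covering of $T^1\lambda$ onto its image.*

*Proof.* Suppose that $\Psi$ is not locally injective. Then there are pairs of distinct lifted leaves $\ell_k,\ell_k'$ that come arbitrarily close and satisfy $\ell_k^*=\ell_k'^*$. The transverse measure between them tends to zero. Choose a point of $\ell_k$ at distance one from $\ell_k'$, translate it into a compact set, and pass to a limit. We obtain distinct leaves $\ell,\ell'$ with $\ell^*=\ell'^*$ and no transverse measure between them. So they are sides of one lifted complementary region.

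Each ideal vertex of this region has a well-defined image in $\partial\mathbb H^3$. Adjacent vertices have distinct images, because the sides are realized. For a triangle, the three images are therefore distinct. For a lifted monogon, the images form a non-constant orbit of a parabolic element, so they are again distinct. In both cases $\ell^*\ne\ell'^*$, a contradiction.

Thus $\Psi$ is locally injective. The cardinality of its fibers is then finite and upper semicontinuous. It is invariant under the flow and under $v\mapsto-v$, so it is constant by minimality. Hence $\Psi$ is a covering. ∎

Consider any minimal lamination without closed leaves. A *transversal* $K$ at a tangent vector $v$ is the intersection of the lamination with a short transverse arc through the base point of $v$, whose endpoints are off the lamination. It is an ordered Cantor set. We regard its points as tangent vectors oriented like $v$. An *interval* of $K$ is cut out by a subarc with endpoints off the lamination, and a *gap* is a pair of adjacent points.

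For a short arc, two points form a gap exactly when their leaves, lifted along the arc, are asymptotic. The gap then crosses a spike. The *return involution* $\iota$ of $K\times\{+,-\}$, where the sign records a side of the arc, exchanges the two ends of each leaf segment cut off by $K$.

**Lemma 3.8.** *Let $\lambda\subset S$ and $\lambda'\subset S'$ be minimal laminations without closed leaves, realized by $f$ and $f'$. Suppose that $\Psi$ and $\Psi'$ are coverings of $T^1\lambda$ and $T^1\lambda'$ onto the same set, and that $\Psi(v)=\Psi'(v')$. Then $\Psi'^{-1}\Psi$, followed by a short slide along leaves, is a monotone homeomorphism between suitable arbitrarily small transversals at $v$ and $v'$.*

*Proof.* It is a homeomorphism $h$ between neighborhoods of $v$ and $v'$ in two transversals. Let $\{x,y\}$ be a gap near $v$. The half-leaves running from it into the spike stay close forever, and so do their images under $\Psi$. Since $\Psi'$ is a covering of compact spaces, close paths with close initial lifts have close lifts. So the corresponding half-leaves from $h(x)$ and $h(y)$ stay close, and hence are asymptotic. Thus $h$ takes gaps to gaps. The same holds for $h^{-1}$.

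Collapsing every gap to a point turns a transversal into an arc. On a small interval about $v$, the map $h$ therefore induces a continuous injection of one arc into another, which is monotone. Each point of a gap is a limit of points from the side opposite the gap, so $h$ is monotone as well. Its image is an interval. ∎

**Lemma 3.9.** *Under Hypothesis B, $\Psi$ is injective on $T^1\lambda$.*

*Proof.* Let $m$ be the degree of the covering. The $m$ vectors in a fiber have distinct base points, since $\Psi(-v)\ne\Psi(v)$. By Lemma 3.8, there are disjoint transversals $K_1,\dots,K_m$ at these vectors and monotone identifications $q:K_j\to C$ with one ordered Cantor set. A leaf visits $K=\bigcup K_j$ exactly when its image visits a small flow box with transversal $C$, or the reverse of that box. So the return involution $\iota$ of $K\times\{\pm\}$ covers an involution $\iota_0$ of $C\times\{\pm\}$.

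Averaging the transverse measure over the fibers of $q$ gives an $\iota$-invariant measure of the same mass. By (G2), it is the original measure. Thus all the $K_j$ induce the same measure on $C$.

We next choose the endpoints of the transversals. Say that a gap of $K$ *precedes* another if they cross the same spike and the first is nearer the center of the complementary region. Each gap has finitely many predecessors. Two asymptotic leaves stay close between such gaps. So, by the lifting argument of Lemma 3.8, the images in $C$ of the predecessors of a gap depend only on the image of that gap. The same is true of the direction in which its spike narrows.

Choose a finite set of at least two gaps of $C$ whose preimage is closed under taking predecessors. Replace $C$ by the interval between two neighboring members of this set, and trim the arcs accordingly. Now no gap of $K$ precedes a gap in which an arc ends. Consequently, any two successive gaps of $K$ in a spike bound a rectangle that contains no other points of the arcs.

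By minimality, each of the $2d$ spikes contains infinitely many gaps of $K$. Cut $K\times\{\pm\}$ at the first gap of each spike, on the side facing the center. This divides it into $2m+2d$ intervals.

Leaf segments issuing from nearby points are parallel. So are those issuing from the two points of an uncut gap, since they are sides of one of the rectangles. Hence the segments issuing from each interval form a band, whose other end is again one of the intervals. These bands form a train track carrying $\lambda$, and its weights are the measures of the intervals.

The cuts are compatible with $q$. So our intervals are the preimages of $2+2d/m$ intervals of $C\times\{\pm\}$, which $\iota_0$ permutes by monotone measure-preserving maps.

No interval is sent to itself. For otherwise $\iota_0$, being a monotone involution of that interval, would fix a point or a gap. A fixed point would give a geodesic segment in $M$ equal to its own reverse. A fixed gap is impossible because $\iota_0$ exchanges the gaps that face into their spikes with those that face the center.

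Thus the weights of the track are among $1+d/m$ numbers, one for each pair of intervals. These satisfy the integer linear relation that the two sides of $C$ have equal measure. The relation is non-trivial unless every pair joins opposite sides. In that case $\lambda$ would be orientable, which is impossible because its complementary regions have an odd number of sides. So the weights span a $\mathbb Q$-space of dimension at most $d/m$. By (G3), $m=1$. ∎

Call a compact invariant set $Y$ *faithful* for $f$ if

- it is realized, and $\Psi$ is injective on it; and
- whenever $\nu$ is a lamination with $T^1\nu\subset Y$, every simple loop not crossing $\nu$ has loxodromic image under $f_*$.

**Lemma 3.10.** *Under Hypothesis B, there is a faithful set containing $T^1\nu$ for every lamination $\nu$ sufficiently close to $\lambda$ in the Hausdorff topology.*

*Proof.* Let $Y_\epsilon$ be the union of the orbits contained in the closed $\epsilon$-neighborhood of $T^1\lambda$. For small $\epsilon_0$, the geodesics of $Y_{\epsilon_0}$ follow leaves of $\lambda$ closely over long intervals. They are therefore realized, by the local-to-global principle for quasi-geodesics. Define $\Psi$ on $Y_{\epsilon_0}$.

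By Lemma 3.9 and compactness, two points of $Y_\epsilon$ with the same image are as close as we wish once $\epsilon$ is small. This applies along their entire orbits. Two geodesics that stay close for all time coincide, so the points lie on one short orbit segment. Hence they are equal.

Finally, let $\nu_k$ be laminations with $T^1\nu_k\subset Y_{1/k}$, and let $b_k$ be a simple loop not crossing $\nu_k$. Then $\nu_k\to\lambda$. Any Hausdorff limit of the $b_k$ does not cross $\lambda$, so it equals $\lambda$. Thus $T^1b_k\subset Y_{\epsilon_0}$ for large $k$, and $b_k$ has loxodromic image. So $Y_\epsilon$ is faithful for small $\epsilon$. ∎

### 3.3. Hypothesis C

We now reconstruct the surface from the image of the lamination.

**Hypothesis C.** In addition to Hypothesis B, the map $f':S'\to M$ is admissible, and $Y'\subset T^1S'$ is a faithful set for $f'$, with associated map $\Psi'$.

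**Lemma 3.11.** *Under Hypothesis C, let $\lambda'$ be a lamination with $T^1\lambda'\subset Y'$ and $\Psi'(T^1\lambda')=\Psi(T^1\lambda)$. Then some equivalence from $f$ to $f'$ takes $\lambda$ to $\lambda'$.*

*Proof.* By Lemma 3.9, the flows on $T^1\lambda$ and $T^1\lambda'$ are conjugate by a map commuting with reversal. So $\lambda'$ is minimal and has no closed leaves. Lemma 3.8 gives a monotone homeomorphism $h:K\to K'$ between small transversals that conjugates the return involutions.

Partition $K\times\{\pm\}$ into intervals so small that the segments issuing from each are parallel in $S$ and the corresponding segments are parallel in $S'$. After taking the common refinement with its image, we may assume that the partition is $\iota$-invariant.

Let $N\subset S$ be the union of the thickened transverse arc and one band for each pair of intervals. Define $N'\subset S'$ in the same way. These are connected neighborhoods of $\lambda$ and $\lambda'$. Since $h$ is monotone and conjugates the involutions, it extends to a homeomorphism $\phi:N\to N'$ matching the bands.

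Each band determines a generator of $\pi_1(N)$. Its image under $f_*$ is represented by the $\Psi$-image of a leaf segment in the band, closed up in a small ball of $M$. The corresponding generator of $\pi_1(N')$ has the same description, with the same geodesic segment. Hence, with compatible base points,
$$f'_*\circ\phi_*=f_*\quad\text{on }\pi_1(N).$$

By (G1), each component of $\partial N$ bounds a disk or a once-punctured disk outside $N$. Its image in $G$ is trivial or parabolic, respectively. The corresponding component of $\partial N'$ has the same image and is disjoint from $\lambda'$. Since $Y'$ is faithful, it is inessential or peripheral in $S'$. Since $f'$ is admissible, it bounds a disk in the first case and a once-punctured disk in the second. This disk lies outside $N'$, because $f'_*\pi_1(N')=f_*\pi_1(S)$ is non-abelian.

Therefore $\phi$ extends to a homeomorphism $S\to S'$. The group $\pi_1(N)$ maps onto $\pi_1(S)$ and $M$ is aspherical, so $f'\circ\phi\simeq f$. The image of a leaf of $\lambda$ runs through the same sequence of bands as the corresponding leaf of $\lambda'$. So $\phi(\lambda)$ straightens to $\lambda'$. ∎

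**Lemma 3.12.** *Under Hypothesis C, there is a neighborhood $W$ of $\lambda$ in $\mathcal{PML}(S)$ with the following property. If $c\in W$ and $c'$ are simple loops with $T^1c'\subset Y'$ and $f(c)\simeq f'(c')$, then some equivalence from $f$ to $f'$ takes $c$ to $c'$.*

*Proof.* Otherwise there are counterexamples $(c_k,c_k')$ with $c_k\to\lambda$. Let $Y$ be the faithful set of Lemma 3.10. For large $k$ we have $T^1c_k\subset Y$ and
$$\Psi(T^1c_k)=\Psi'(T^1c_k'),$$
since both sides are the unit tangent vectors to the same closed geodesic of $M$.

Pass to a subsequence so that $c_k'$ converges in the Hausdorff topology to a lamination $\lambda'$. Then $T^1\lambda'\subset Y'$ and $\Psi(T^1\lambda)=\Psi'(T^1\lambda')$. Let $\phi$ be the equivalence given by Lemma 3.11.

The loops $\phi^{-1}(c_k')$ converge to $\lambda$ in the Hausdorff topology, so they eventually lie in $Y$. Moreover,
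$$f(\phi^{-1}(c_k'))\simeq f'(c_k')\simeq f(c_k).$$
Since $\Psi$ is injective on $Y$, we get $\phi^{-1}(c_k')=c_k$ for large $k$, a contradiction. ∎

## 4. Proof of Main Theorem 2.2

Fix one surface of each topological type and one admissible map in each homotopy class. There are countably many such maps. For each of them, let $\mathcal R(f)$ be the set of generic points of $\mathcal O(f)$. It has full measure by Proposition 3.6.

By Lemma 3.10, every point of $\mathcal R(f)$ has an open neighborhood whose simple loops all lie in one faithful set. Taking countable subcovers, we obtain a sequence of triples $(f_j,U_j,Y_j)$, $j=1,2,\dots$, such that

- $Y_j$ is faithful for $f_j$ and contains the tangent vectors of all simple loops in the open set $U_j$; and
- for each $f$, the sets $U_j$ with $f_j=f$ cover $\mathcal R(f)$.

For $\lambda\in\mathcal R(f)$, choose an index $j=j(f,\lambda)$ with $f_j=f$ and $\lambda\in U_j$. Apply Lemma 3.12 to each of the finitely many pairs $(f_i,Y_i)$ with $i\le j$. This gives an open neighborhood $W(f,\lambda)\subset U_j$ of $\lambda$ for which its conclusion holds for all these pairs. Put
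$$W(f)=\bigcup_{\lambda\in\mathcal R(f)}W(f,\lambda),\qquad\Omega(f)=\bigcup_{\phi}\phi\,W(f\circ\phi),$$
where $\phi$ runs over the mapping classes of $S$.

The set $\Omega(f)$ is open, has full measure, and satisfies $\Omega(f\circ\phi)=\phi^{-1}\Omega(f)$. Assertions (1) and (2) are unchanged when $(f,c)$ is replaced by $(f\circ\phi,\phi^{-1}c)$. So it suffices to prove them for $c\in W(f,\lambda)$ and $c'\in W(f',\lambda')$.

(1) The loop $c$ lies in a faithful set, so $f_*(c)$ is loxodromic. The map $\Psi$ is injective on the closed orbit of $c$, so the corresponding closed geodesic of $M$ is traversed only once. Hence $f_*(c)$ generates the stabilizer of its axis, and is not a proper power.

(2) The "if" part is immediate. For the converse, we may assume by symmetry that $i=j(f',\lambda')\le j(f,\lambda)$. Then $f'=f_i$ and $T^1c'\subset Y_i$. By the choice of $W(f,\lambda)$, a homotopy $f(c)\simeq f'(c')$ yields an equivalence taking $c$ to $c'$. ∎

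## 5. Proof of Theorems 2.4 and 2.5

*Proof of Theorem 2.4.* The inclusion $f:S\to M$ is surjective on fundamental groups and sends the punctures to meridians, which are parabolic. The number of punctures is even, so $S$ is a surface in our sense and $f$ is admissible. Its self-equivalences form the group $\Gamma(M,S)$.

Following McCarthy and Papadopoulos [MP], put
$$\Omega_0=\{\lambda: i(\lambda,\nu)>0\text{ for all }\nu\in\mathcal{PML}(S)-\mathcal O(f)\}.$$
This set is open and invariant, and it contains $\mathcal R(f)$ by (G2). Let $\Omega=\Omega(f)\cap\Omega_0$. Assertions (1) and (2) follow from Main Theorem 2.2.

Suppose that (3) fails. Then there are distinct $\phi_k\in\Gamma(M,S)$ and laminations $\lambda_k$ of length one such that $\lambda_k$ and $\phi_k\lambda_k$ converge projectively to points $\lambda$ and $\lambda'$ of $\Omega$. After passing to a subsequence and, if necessary, exchanging the roles of $\phi_k$ and $\phi_k^{-1}$, we may assume that $\phi_k\lambda_k$ has length at least one.

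After passing to a further subsequence, there is a simple loop $a$ such that the length of $\phi_ka$ tends to infinity and $\phi_ka$ converges projectively to some $\nu$. These loops are all homotopic in $M$, so $\nu\notin\mathcal O(f)$. But $i(\phi_ka,\phi_k\lambda_k)=i(a,\lambda_k)$ is bounded, which gives $i(\nu,\lambda')=0$. This contradicts $\lambda'\in\Omega_0$.

By Mirzakhani's theorem [Mi], the simple loops of each topological type, rescaled by $1/L$ and given mass $L^{-d}$ each, converge to a positive multiple of the Thurston measure. There are finitely many types, and $\Omega$ is open and has full measure. This proves (4). ∎

*Proof of Theorem 2.5.* Regard $f$ as a map into the Fuchsian manifold $M=S'\times\mathbb R$, and let $f'$ be the inclusion of the totally geodesic surface $S'$. The whole of $T^1S'$ is faithful for $f'$. By assumption there is no equivalence from $f$ to $f'$. So, by Lemma 3.12, every point of $\mathcal R(f)$ has a neighborhood containing no simple loop whose image is homotopic to a simple loop. Since $\mathcal R(f)$ has full measure, the theorem follows. ∎

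## References

[AB] D. Allegretti and T. Bridgeland, *The monodromy of meromorphic projective structures*, Trans. Amer. Math. Soc. 373 (2020).

[Be] M. Bestvina, *Degenerations of the hyperbolic space*, Duke Math. J. 56 (1988).

[CB] A. Casson and S. Bleiler, *Automorphisms of surfaces after Nielsen and Thurston*, Cambridge Univ. Press, 1988.

[Ga] V. Gadre, *The limit set of the handlebody set has measure zero*, appendix to M. Lustig and Y. Moriah, *Are large distance Heegaard splittings generic?*, J. Reine Angew. Math. 670 (2012).

[GaM] F. Gardiner and H. Masur, *Extremal length geometry of Teichmüller space*, Complex Variables Theory Appl. 16 (1991).

[GH] É. Ghys and P. de la Harpe (eds.), *Sur les groupes hyperboliques d'après Mikhael Gromov*, Birkhäuser, 1990.

[GKM] D. Gallo, M. Kapovich and A. Marden, *The monodromy groups of Schwarzian equations on closed Riemann surfaces*, Ann. of Math. 151 (2000).

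[GM] S. Ghazouani and F. Martin-Baillon, *Spectrum of SL(2,R)-characters: the once-punctured torus case*, arXiv:2603.25714.

[Go] C. Gordon, *Problems*, in Workshop on Heegaard Splittings, Geom. Topol. Monogr. 12 (2007).

[JK] T. Jørgensen and P. Klein, *Algebraic convergence of finitely generated Kleinian groups*, Quart. J. Math. 33 (1982).

[Ke] S. Kerckhoff, *The measure of the limit set of the handlebody group*, Topology 29 (1990).

[KS] Y. Koda and M. Sakuma, *Homotopy motions of surfaces in 3-manifolds*, Q. J. Math. 74 (2023); arXiv:2011.05766.

[LS1] D. Lee and M. Sakuma, *Simple loops on 2-bridge spheres in 2-bridge link complements*, Electron. Res. Announc. Math. Sci. 18 (2011); arXiv:1104.3462.

[LS2] D. Lee and M. Sakuma, *Homotopically equivalent simple loops on 2-bridge spheres in 2-bridge link complements (I), (II), (III)*, Geom. Dedicata 171 (2014).

[Ma] H. Masur, *Interval exchange transformations and measured foliations*, Ann. of Math. 115 (1982).

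[Mi] M. Mirzakhani, *Growth of the number of simple closed geodesics on hyperbolic surfaces*, Ann. of Math. 168 (2008).

[MP] J. McCarthy and A. Papadopoulos, *Dynamics on Thurston's sphere of projective measured foliations*, Comment. Math. Helv. 64 (1989).

[OS] K. Ohshika and M. Sakuma, *Subgroups of mapping class groups related to Heegaard splittings and bridge decompositions*, Geom. Dedicata 180 (2016); arXiv:1308.0888.

[Pa] F. Paulin, *Topologie de Gromov équivariante, structures hyperboliques et arbres réels*, Invent. Math. 94 (1988).

[Th] W. Thurston, *Hyperbolic structures on 3-manifolds I*, Ann. of Math. 124 (1986).

[Ve] W. Veech, *The Teichmüller geodesic flow*, Ann. of Math. 124 (1986).
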